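\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{On Persistent Hypersurfaces and their Hessians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the hessian of a persistent form, of any degree and in any number
of variables, is a power of a linear form. This answers a question of Gharahi and
Ottaviani. We deduce that every persistent hypersurface is homaloidal and we
classify the persistent hypersurfaces of $\p^N$ for $N\leq 4$. The same method
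shows that an irreducible cubic hypersurface which coincides with its hessian is
the secant variety of a Severi variety. Finally we give examples, for $N\geq 5$, of
forms which are not persistent although their hessian is a power of a linear form.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we determine the hessian and the polar map of a persistent
hypersurface of $\p^N$ (see Theorem \ref{main} and Corollary \ref{homaloidal}), and we
list all such hypersurfaces for $N\leq 4$ (see Theorem \ref{small}).

Persistent tensors were introduced by Gharahi and Lysikov in \cite{GL}. They are
the tensors to which the substitution method can be applied at every step, and
for this reason they come with a lower bound for the tensor rank. In the
symmetric case the definition is the following. A complex quadratic form is persistent if it
has maximal rank. A form $f$ of degree $d\geq 3$ is persistent if it is not a cone and
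its first polar $\partial_uf$ is persistent for every $u$ outside a
hyperplane. The simplest example is $x_0^{d-1}x_1$, the $W$ state of quantum
information theory.

Gharahi and Ottaviani discovered in \cite{GO} that persistence is governed by the
hessian. They proved that $f\in\C[x_0,\ldots,x_N]$ is persistent if and only if the
discriminant of the quadric $\partial_{u_1}\cdots\partial_{u_{d-2}}f$ is the $(N+1)$-th power
of a non zero multilinear form $G(u_1,\ldots,u_{d-2})$. They left open whether a
persistent form necessarily satisfies
\begin{equation}\label{power}
\hess_f=\ell^{(N+1)(d-2)}\quad\text{for some linear form }\ell\neq 0.
\end{equation}
For cubics this is immediate, and they verified it in small dimension, obtaining
normal forms for $N\leq 2$ and for cubic surfaces, see \cite[Corollary 4, Theorem 5]{GO}.
Following an argument of Mammana they also showed that persistent cubics are
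{\it homaloidal}, which means that their polar map is birational.

We answer the question affirmatively for all $d$ and $N$. More precisely we prove
that $G=\ell(u_1)\cdots\ell(u_{d-2})$. Thus the hyperplanes in the
recursive definition, each of which could a priori depend on the directions chosen
before, can all be taken equal. It follows that persistent forms of every degree are
homaloidal, and even that their polar map is a polynomial automorphism of affine
space.

In \cite[Theorem 2]{GO} it is also stated that \eqref{power} implies persistence. This
is correct for cubics, but it fails in every degree $d\geq 4$, see Examples
\ref{quintic} and \ref{quartic} and Remark \ref{gap}. For this reason we
reprove the one statement of \cite{GO} that we need.

Our arguments apply to a second class of forms. Following \cite{CRS}, a form is
{\it totally hessian} if its hessian is a non zero multiple of a power of the form itself.
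The standard examples are relative invariants of prehomogeneous vector
spaces, and Ciliberto, Russo and Simis asked in \cite[Section 3]{CRS} whether a totally
hessian form is homaloidal. We prove this for cubics and then use a theorem of
Etingof, Kazhdan and Polishchuk to see that there are exactly five totally hessian cubics
(Theorem \ref{severi}). We do not answer their question for $d\geq 4$.

The paper is organized as follows. Section \ref{prel} fixes the notation. In Section
\ref{inj} we study polar maps which are injective outside the hessian hypersurface. In
Section \ref{proof} we apply this to the polar cubics of a persistent quartic. Each of
them has a distinguished point. If $G$ had rank at least two, this point would
depend linearly on the pole, and the symmetry of the fourth derivatives rules
this out. The general case and the canonical forms follow. Section
\ref{low} contains the classification for $N\leq 4$, Section \ref{cubics} treats totally
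hessian cubics, and Section \ref{examples} is devoted to the examples.

\section{Preliminaries}\label{prel}

\subsection{Polar quadrics, the mixed hessian and the polar map}

Let $V$ be a complex vector space of dimension $N+1\geq 2$, with basis $e_0,\ldots,e_N$
and coordinates $x_0,\ldots,x_N$, and let $\p^N=\p(V)$. Let $f$ be a form of degree
$d\geq 3$ on $V$, not necessarily reduced. We say that $f$ is a {\it cone} if $\partial_uf=0$
for some $u\neq 0$. We write $\Hess_f$ for the matrix of the second derivatives of $f$ and
$\hess_f$ for its determinant. Two forms are {\it equivalent} if they differ by a linear
change of coordinates.

Let $T$ be the symmetric $d$-linear form such that $T(x,\ldots,x)=f(x)$.

\begin{defin}
The {\it mixed polar quadric} of $u_1,\ldots,u_{d-2}\in V$ is the symmetric matrix
$$Q(u_1,\ldots,u_{d-2})=\big[\,T(u_1,\ldots,u_{d-2},e_i,e_j)\,\big]_{0\leq i,j\leq N}.$$
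The {\it mixed hessian} of $f$ is $\cH_f(u_1,\ldots,u_{d-2})=\det Q(u_1,\ldots,u_{d-2})$.
\end{defin}

The polynomial $\cH_f$ is symmetric in its arguments and homogeneous of degree $N+1$ in
each of them. Since $\Hess_f(x)=d(d-1)Q(x,\ldots,x)$, the matrix $Q$ is obtained, up to a
constant, by polarizing the entries of $\Hess_f$. In particular $\hess_f(x)$ is a non zero
multiple of $\cH_f(x,\ldots,x)$.

The {\it polar map} $\Phi_f:\p^N\dasharrow(\p^N)^*$ is given by
$\nabla f(x)=d\,T(x,\ldots,x,\cdot)$. By Euler's formula
$\Hess_f(x)\,x=(d-1)\nabla f(x)$, it is defined and \'etale at every point where
$\hess_f\neq 0$. Hence, by Zariski's Main Theorem, a form with $\hess_f\neq 0$ is homaloidal
if and only if $\Phi_f$ is injective on $\p^N\setminus V(\hess_f)$.

\subsection{Persistent forms}

\begin{defin}[\cite{GL,GO}]
A quadratic form on $V$ is {\it persistent} if it has rank $N+1$. A form $f$ of degree
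$d\geq 3$ is {\it persistent} if it is not a cone and there is a hyperplane $S\subset V$
such that $\partial_uf$ is persistent for every $u\in V\setminus S$.
\end{defin}

The next statement is the implication (b) $\Rightarrow$ (c) of \cite[Theorem 2]{GO}.

\begin{lema}\label{multilinear}
If $f$ is persistent, then $\cH_f=G^{N+1}$ for a non zero multilinear form
$G(u_1,\ldots,u_{d-2})$.
\end{lema}

\begin{proof}
Consider the sequences $(u_1,\ldots,u_{d-3})$ for which all the forms
$\partial_{u_i}\cdots\partial_{u_1}f$ are persistent. Once $u_1,\ldots,u_{i-1}$ are chosen,
$u_i$ can be any vector outside a hyperplane, so these sequences are Zariski dense in
$V^{d-3}$. For each of them the form $\cH_f(u_1,\ldots,u_{d-3},\cdot)$ has no zeros outside a
hyperplane, hence it is the $(N+1)$-th power of a non zero linear form. Thus $\cH_f\neq 0$.
The $(N+1)$-th powers of linear forms, zero included, form a closed set, and $\cH_f$ is
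symmetric. Therefore $\cH_f$ becomes such a power whenever all its arguments but one are fixed.

Write $\cH_f=\prod_jG_j^{m_j}$, with the $G_j$ irreducible and pairwise non proportional,
and fix an index $i$. By Gauss' Lemma the product of those $G_j$ which involve $u_i$ is a
square free form in $u_i$ over the field of rational functions of the other arguments. Since the
characteristic is zero, it remains square free when these arguments take general values. By the
first paragraph this product has degree one in $u_i$. So exactly one $G_j$ involves
$u_i$, it is linear in $u_i$, and $m_j=N+1$. We take $G=\prod_jG_j$.
\end{proof}

\begin{rmk}
The symmetry of $G^{N+1}$ only tells us that $G$ is symmetric or alternating. For $d\geq 4$
the second case would give a persistent hypersurface with vanishing hessian. It is
excluded by Proposition \ref{key} below.
\end{rmk}

\section{Polar maps which are injective outside the hessian}\label{inj}

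\begin{lema}\label{pic}
Suppose that $\hess_f$ is a non zero multiple of a power of an irreducible form $g$, and that
$\Phi_f$ is injective on $U=\p^N\setminus V(g)$. Then there is an irreducible form $g^*$ on
$V^*$, with $\deg g^*=\deg g$, such that $\Phi_f$ maps $U$ isomorphically onto
$(\p^N)^*\setminus V(g^*)$ and
\begin{equation}\label{dual}
g^*(\nabla f)=g^{d-1}.
\end{equation}
\end{lema}

\begin{proof}
An injective \'etale morphism of complex varieties is an open immersion. So $U^*=\Phi_f(U)$ is an
affine open subset of $(\p^N)^*$, and its complement is a hypersurface. If this had two
distinct components $V(h_1)$ and $V(h_2)$, then $h_1^{\deg h_2}/h_2^{\deg h_1}$ would be a non constant
invertible regular function on $U^*\simeq U$. There are no such functions because $g$ is irreducible.
Hence the complement is $V(g^*)$ with $g^*$ irreducible.

The Picard groups of $U$ and $U^*$ are cyclic of orders $\deg g$ and $\deg g^*$, so the
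two degrees are equal. Finally the form $g^*(\nabla f)$ has degree $(d-1)\deg g$ and has no zeros on
$U$. It is therefore a non zero multiple of $g^{d-1}$, and we rescale $g^*$.
\end{proof}

\begin{prop}\label{monoid}
Let $f$ be homaloidal and satisfy \eqref{power}. Then:
\begin{enumerate}
\item[i)] $\Phi_f$ maps $\p^N\setminus V(\ell)$ isomorphically onto the complement of a hyperplane;
\item[ii)] there is a vector $p\in V$ such that $\partial_pf=\ell^{d-1}$ and $\ell(p)=0$;
\item[iii)] $f$ is equivalent to
\begin{equation}\label{canonical}
x_0^{d-1}x_N+x_0^d\,P\Big(\frac{x_1}{x_0},\ldots,\frac{x_{N-1}}{x_0}\Big),
\end{equation}
where $P$ is a polynomial of degree at most $d$ whose hessian determinant is a non zero constant.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{pic} with $g=\ell$. The linear form $g^*$ on $V^*$ is a vector
$p\in V$, and \eqref{dual} reads $\partial_pf=\ell^{d-1}$. This gives i) and the first part of ii).

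Suppose that $\ell(p)\neq 0$. Choose coordinates in which $\ell=x_0$ and $p$ is a multiple of $e_0$.
Then $f=cx_0^d+h(x_1,\ldots,x_N)$, so $\hess_f$ has degree $d-2$ in $x_0$. This contradicts
\eqref{power}, and ii) follows.

We can now assume that $\ell=x_0$ and $p=e_N$, so that $f$ has the shape \eqref{canonical}. The only
non zero entry of the last row of $\Hess_f$ is the first one, which equals $(d-1)x_0^{d-2}$. Expanding along the last
row and column we get
\begin{equation}\label{hesscan}
\hess_f(1,x_1,\ldots,x_N)=-(d-1)^2\hess_P(x_1,\ldots,x_{N-1}),
\end{equation}
where an empty determinant is $1$. This proves iii).
\end{proof}

We now give a criterion for injectivity. For $d=3$ it is the theorem of \cite{GO} on persistent cubics,
and the proof below is then the midpoint argument for Wang's theorem on quadratic maps \cite{Wa}.
In that case it amounts to the classical reciprocity between the singular points of polar quadrics: $v\in\ker Q(u)$
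if and only if $u\in\ker Q(v)$, see for example \cite[Section 2]{GR}.

\begin{prop}\label{split}
Suppose that $\cH_f=\big(\ell(u_1)\cdots\ell(u_{d-2})\big)^{N+1}$ for a linear form $\ell\neq 0$.
Then $f$ is homaloidal.
\end{prop}

\begin{proof}
We have $V(\hess_f)=V(\ell)$. Suppose that two distinct points $[a],[b]$ outside $V(\ell)$ have the same image.
After rescaling $b$ we can assume that $\nabla f(a)=\nabla f(b)$. Let $\zeta$ be a primitive
$(d-1)$-th root of unity and put $w_j=a-\zeta^jb$ for $j=1,\ldots,d-1$. These vectors are non zero, and
$w_1\cdots w_{d-1}=a^{d-1}-b^{d-1}$ in the symmetric algebra of $V$. Therefore
$$T(w_1,\ldots,w_{d-1},\cdot)=0.$$
Since $\ell(b)\neq 0$, at most one of the numbers $\ell(w_j)$ is zero. After renumbering we can
assume that $\ell(w_j)\neq 0$ for $j\leq d-2$. Then $Q(w_1,\ldots,w_{d-2})$ is invertible
and has $w_{d-1}$ in its kernel, which is absurd.
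\end{proof}

\section{The hessian of a persistent hypersurface and canonical forms}\label{proof}

The essential case is that of quartics.

\begin{prop}\label{key}
Let $f$ be a quartic form such that $\cH_f(u,v)=G(u,v)^{N+1}$, where $G$ is a non zero bilinear form.
Then $G$ is symmetric of rank one.
\end{prop}

\begin{proof}
Since $\cH_f$ is symmetric, we have $G(v,u)=\varepsilon\,G(u,v)$ for a constant $\varepsilon$, and
necessarily $\varepsilon=\pm1$. An alternating form has even rank, so it is enough to show
that $\rk G=1$. Assume that $\rk G\geq 2$. Then the subspace
$$R=\{u\in V\;:\;G(u,\cdot)=0\}$$
has codimension at least two.

Let $u\in V\setminus R$. The mixed hessian of the cubic form $T(u,x,x,x)$ is the $(N+1)$-th power of
the non zero linear form $G(u,\cdot)$. Apply Proposition \ref{split} and part ii) of Proposition
\ref{monoid} to this cubic. We obtain a vector $p(u)\in V$, which we rescale so that
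\begin{equation}\label{rankone}
T(u,p(u),x,y)=G(u,x)\,G(u,y)\qquad\text{for all }x,y\in V.
\end{equation}

We claim that $p(u)$ is a linear function of $u$. Fix $v\in V$. On the open set where $G(u,v)\neq 0$
the matrix $Q(u,v)$ is invertible, and \eqref{rankone} with $x=v$ gives
$$p(u)=G(u,v)\;Q(u,v)^{-1}\,G(u,\cdot).$$
As $v$ varies these open sets cover $V\setminus R$. Thus $p(u)$ is unique, and
$p:V\setminus R\to V$ is a morphism, homogeneous of degree one. Because $R$ has codimension at least
two, $p$ extends to a polynomial map on $V$. Being homogeneous of degree one, this map is linear.

Both sides of \eqref{rankone} are therefore quadratic forms in $u$. Polarizing them we get
$$T(u,p(v),x,y)+T(v,p(u),x,y)=G(u,x)\,G(v,y)+G(v,x)\,G(u,y).$$
Put $x=u$ and $y=v$. By the symmetry of $T$ and by \eqref{rankone}, the left hand side becomes
$$T(v,p(v),u,u)+T(u,p(u),v,v)=G(v,u)^2+G(u,v)^2=2\,G(u,v)^2.$$
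The right hand side becomes $G(u,u)G(v,v)+\varepsilon\,G(u,v)^2$. Hence
\begin{equation}\label{SV}
(2-\varepsilon)\,G(u,v)^2=G(u,u)\,G(v,v)\qquad\text{for all }u,v\in V.
\end{equation}
If $\varepsilon=-1$, the right hand side of \eqref{SV} is zero, and so $G=0$. If $\varepsilon=1$, then
\eqref{SV} says that the symmetric form $G$ is degenerate on every plane, and so $\rk G\leq 1$. In both
cases we have a contradiction.
\end{proof}

\begin{rmk}
For linear $p$, equation \eqref{rankone} prescribes the symmetric part of the jacobian matrix of the
cubic map $x\mapsto T(p(\cdot),x,x,x)$. Identity \eqref{SV} is the classical compatibility condition of
Saint-Venant for such a system.
\end{rmk}

\begin{thm}\label{main}
Let $f$ be a form of degree $d\geq 3$ on $V$. The following conditions are equivalent:
\begin{enumerate}
\item[i)] $f$ is persistent;
\item[ii)] $\cH_f=G^{N+1}$ for a multilinear form $G\neq 0$;
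\item[iii)] $\cH_f=\big(\ell(u_1)\cdots\ell(u_{d-2})\big)^{N+1}$ for a linear form $\ell\neq 0$.
\end{enumerate}
In particular the hessian of a persistent form is the $(N+1)(d-2)$-th power of a non zero linear form.
\end{thm}

\begin{proof}
The implication i) $\Rightarrow$ ii) is Lemma \ref{multilinear}.

Assume ii). For $d=3$ condition iii) is the same, so let $d\geq 4$. Fix all the arguments of $G$
except two, and call the fixed vectors $w_1,\ldots,w_{d-4}$. We get a bilinear form whose $(N+1)$-th power is
the mixed hessian of the quartic $T(w_1,\ldots,w_{d-4},x,x,x,x)$. By Proposition \ref{key} this bilinear
form is zero or symmetric of rank one. Hence $G$ is symmetric in every pair of arguments,
and it is the polarization of the non zero form $g(x)=G(x,\ldots,x)$. Taking all the $w_i$ equal to $x$ we see
that $\Hess_g$ has rank at most one everywhere. The closure of the image of $\nabla g$ is then an
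irreducible cone of dimension one in $V^*$, that is a line. So $g=\ell^{d-2}$ for a linear form $\ell$, and
$G=\ell(u_1)\cdots\ell(u_{d-2})$.

Assume iii). Then $\hess_f\neq 0$, so $f$ is not a cone. Let $u$ be a vector with $\ell(u)\neq 0$. If $d=3$, the quadric
$\partial_uf$ has maximal rank. If $d>3$, the form $\partial_uf$ satisfies iii) with a multiple of $\ell$. Thus
$f$ is persistent by induction on $d$, with $S=\ker\ell$.
\end{proof}

Combining Theorem \ref{main} with Propositions \ref{split} and \ref{monoid} we obtain the following.

\begin{cor}\label{homaloidal}
Let $f$ be a persistent form of degree $d\geq 3$. Then $f$ is homaloidal, and its polar map restricts to an
isomorphism between the complements of two hyperplanes. Moreover $f$ has the canonical form
\eqref{canonical}. In particular $V(f)$ has a point of multiplicity $d-1$ whose tangent cone is
the hyperplane supporting the hessian, counted $d-1$ times.
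\end{cor}

\section{Persistent hypersurfaces in $\p^N$ with $N\leq 4$}\label{low}

We use the following theorem of de Bondt \cite{dB}, which in two variables is due to Dillen \cite{Di}.
For quadratic polynomials it is elementary.

\begin{thm}\label{debondt}
Let $P\in\C[x_1,\ldots,x_m]$, with $m\leq 3$, have constant hessian determinant. Then, after a linear
change of coordinates, $\partial^2P/\partial x_i\partial x_j=0$ whenever $i+j>m+1$.
\end{thm}

The normal forms below were found in \cite[Theorem 5]{GO} for $N\leq 2$ and for $N=d=3$.

\begin{thm}\label{small}
Let $f$ be a form of degree $d\geq 3$ and let $N\leq 4$. The following conditions are equivalent:
\begin{enumerate}
\item[i)] $f$ is persistent;
\item[ii)] $f$ is homaloidal and satisfies \eqref{power};
\item[iii)] $f$ is equivalent to
$$\begin{array}{ll}
x_0^{d-1}x_1 & \text{if } N=1,\\[2pt]
x_0^{d-1}x_2+x_0^{d-2}x_1^2 & \text{if } N=2,\\[2pt]
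x_0^{d-1}x_3+x_0^{d-2}x_1x_2+A(x_0,x_1) & \text{if } N=3,\\[2pt]
x_0^{d-1}x_4+x_0^{d-2}(x_1x_3+x_2^2)+x_2B(x_0,x_1)+A(x_0,x_1) & \text{if } N=4,
\end{array}$$
where $A$ and $B$ are arbitrary binary forms of degrees $d$ and $d-1$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{main} and Corollary \ref{homaloidal} give i) $\Rightarrow$ ii).

Assume ii) and write $f$ as in \eqref{canonical}. By Theorem \ref{debondt} we can suppose that $\Hess_P$ vanishes
below the antidiagonal. Up to sign $\hess_P$ is the product of the antidiagonal entries, so each of these is a non
zero constant. The terms of $P$ of degree at most one can be removed by adding a linear form to $x_N$.
After rescaling the variables, $P$ is equal to
$$0,\qquad x_1^2,\qquad x_1x_2+a(x_1),\qquad x_1x_3+x_2^2+x_2b(x_1)+a(x_1)$$
for $N=1,2,3,4$ respectively. This is iii).

For the forms in iii) the matrix $\Hess_f$ vanishes below the antidiagonal, and its antidiagonal entries are
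non zero multiples of $x_0^{d-2}$. Polarizing the entries we see that $f$ satisfies condition iii) of Theorem
\ref{main}, so it is persistent.
\end{proof}

\section{Cubic hypersurfaces which coincide with their hessian}\label{cubics}

A cubic form is totally hessian when $\hess_f^3=cf^{N+1}$ with $c\neq 0$. There are five classical examples:
\begin{enumerate}
\item[1)] $x_0x_1x_2$, for $N=2$;
\item[2)] the determinant of symmetric $3\times 3$ matrices, for $N=5$;
\item[3)] the determinant of $3\times 3$ matrices, for $N=8$;
\item[4)] the pfaffian of alternating $6\times 6$ matrices, for $N=14$;
\item[5)] the cubic invariant of $E_6$, for $N=26$.
\end{enumerate}
The last four are the equations of the secant varieties of the four Severi varieties. They are characterized
by the following result of Etingof, Kazhdan and Polishchuk \cite[Section 3]{EKP}, see also \cite{CS}.

\begin{thm}\label{ekp}
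Let $f$ be an irreducible cubic form with $\hess_f\neq 0$. Suppose that there is a polynomial $f^*$ on $V^*$ such that
$f^*(\nabla f/f)=1/f$. Then $f$ is equivalent to one of the forms {\rm 2)--5)}.
\end{thm}

Lemma \ref{pic} produces the polynomial $f^*$ from the hessian alone.

\begin{thm}\label{severi}
Every totally hessian cubic form is homaloidal and is equivalent to one of the forms {\rm 1)--5)}.
In particular an irreducible cubic hypersurface $V(f)$ satisfies $V(\hess_f)=V(f)$ if and only if it is the
secant variety of a Severi variety.
\end{thm}

\begin{proof}
Suppose first that $f$ is irreducible. Assume that two distinct points $[a],[b]$ outside $V(f)$ have the same
image under $\Phi_f$, and rescale $b$ so that $\nabla f(a)=\nabla f(b)$. The non zero vectors $u=a+b$ and $v=a-b$
satisfy $T(u,v,\cdot)=0$. Thus $v\in\ker Q(u)$ and $u\in\ker Q(v)$. Since the hessian vanishes only on $V(f)$, we get $f(u)=f(v)=0$. Then
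$$8f(a)=f(u+v)=f(u)+3T(u,v,u)+3T(u,v,v)+f(v)=0,$$
a contradiction. So $\Phi_f$ is injective outside $V(f)$, and $f$ is homaloidal. By Lemma \ref{pic} there is a cubic
form $f^*$ with $f^*(\nabla f)=f^2$, that is $f^*(\nabla f/f)=1/f$. Now Theorem \ref{ekp} applies.

Suppose that $f$ is reducible. It is not the cube of a linear form, so it has a simple linear factor, say
$x_0$. For $i,j\geq 1$ the entry $(i,j)$ of $\Hess_f$ is divisible by $x_0$, hence $x_0^{N-1}$ divides $\hess_f$.
The multiplicity of $x_0$ in $\hess_f$ is the integer $(N+1)/3$, and so $N=2$. The plane cubic $V(f)$ is not a cone, thus it is
reduced. All its smooth points are flexes, so it consists of three lines, which are not
concurrent. This is case 1), whose polar map is the standard quadratic transformation.
\end{proof}

\section{Examples in higher dimensions}\label{examples}

We show that conditions i) and ii) of Theorem \ref{small} are no longer equivalent for $N\geq 5$.

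Let $F=(F_1,\ldots,F_m)$ be a polynomial automorphism of $\C^m$ whose jacobian matrix $J$ has determinant $1$.
Let $d\geq 4$ be an integer with $d>\deg F$, put $N=2m+1$, and let $f$ be the form \eqref{canonical} of degree $d$
associated to
$$P=\sum_{i=1}^m x_{m+i}\,F_i(x_1,\ldots,x_m).$$
We have
\begin{equation}\label{block}
\Hess_P=\begin{pmatrix} * & J^t\\ J & 0\end{pmatrix}.
\end{equation}
By \eqref{hesscan} the form $f$ satisfies \eqref{power}. The map $\nabla P$ is injective, since its last $m$ components determine
$x_1,\ldots,x_m$ and the first $m$ then determine $x_{m+1},\ldots,x_{2m}$. On the chart $x_0=1$ the remaining
coordinate $x_N$ is recovered from $\partial f/\partial x_0$. Hence $f$ is homaloidal.

Let $J_k$ be the homogeneous part of degree $k$ of $J$, and let $w$ lie in the span of $e_1,\ldots,e_m$.
Let $h$ be a form of degree $d-2$ and write $h(e_0+tw)=h_0+h_1t+h_2t^2+\cdots$. Since
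$(e_0+w)(e_0-w)=e_0^2-w^2$ in the symmetric algebra, the polarization of $h$ takes the value
$h_0-\binom{d-2}{2}^{-1}h_2$ at $(e_0+w,e_0-w,e_0,\ldots,e_0)$. Apply this to the entries of $\Hess_f$ and expand the
determinant as in \eqref{hesscan} and \eqref{block}. We obtain
\begin{equation}\label{test}
\cH_f(e_0+w,e_0-w,e_0,\ldots,e_0)=c\,\det\Big(J_0-\tbinom{d-2}{2}^{-1}J_2(w)\Big)^2
\end{equation}
with a constant $c\neq 0$. If $f$ is persistent, the linear form of Theorem \ref{main} is a multiple of $x_0$, and
the left hand side of \eqref{test} does not depend on $w$.

\begin{ex}\label{quintic}
Let $F=\big(x_1+x_2^2,\;x_2+(x_1+x_2^2)^2\big)$ and $d\geq 5$, so that $N=5$. Here $J_0$ is the identity and
$$J_2=\begin{pmatrix}0&0\\ 2x_2^2&4x_1x_2\end{pmatrix}.$$
The determinant in \eqref{test} is $1-4\binom{d-2}{2}^{-1}w_1w_2$, so $f$ is not persistent. For $d=5$ we get
$$f=x_0^4x_5+x_3\big(x_0^3x_1+x_0^2x_2^2\big)+x_4\big(x_0^3x_2+(x_0x_1+x_2^2)^2\big),
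\qquad \hess_f=-16\,x_0^{18}.$$
\end{ex}

\begin{ex}\label{quartic}
Let $F=\big(x_1+x_2^2,\;x_2+x_3(x_1+x_2^2),\;x_3\big)$ and $d\geq 4$, so that $N=7$. Again $J_0$ is the identity, and the
only non zero row of $J_2$ is the second one, equal to $(0,\,2x_2x_3,\,x_2^2)$. The determinant in \eqref{test} is
$1-2\binom{d-2}{2}^{-1}w_2w_3$, so $f$ is not persistent.
\end{ex}

Adding to $P$ the squares of new variables we get examples for all $N\geq 5$ when $d\geq 5$, and for all $N\geq 7$ when $d=4$.

\begin{rmk}\label{gap}
These examples contradict the implication (a) $\Rightarrow$ (b) of \cite[Theorem 2]{GO}. The argument given there recovers
$\cH_f$ from its restriction to the diagonal. This would be possible for a symmetric multilinear form, but $\cH_f$ has degree $N+1$
in each argument.

In fact \eqref{power} does not even imply that $f$ is homaloidal. Meng and Yang \cite{MY} constructed a polynomial $P$ of degree $14$ in
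five variables with non zero constant hessian determinant and non injective gradient. The corresponding form \eqref{canonical} on $\p^6$
satisfies \eqref{power} by \eqref{hesscan}, and its polar map is not injective outside the hessian. Thus Corollary \ref{homaloidal}
needs the mixed hessian and does not follow from \eqref{power} alone.
\end{rmk}

\end{document}
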